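\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\s}{\sigma}
\newcommand{\ser}[2]{#1\langle\!\langle #2\rangle\!\rangle}
\newcommand{\pmt}{\circledast}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\DMRD}{\mathsf{DMRD}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\YC}{\mathcal{Y}}
\DeclareMathOperator{\Res}{Res}

\title[Racinet's theorem by residues]
{Double shuffles at roots of unity:\\ a proof of Racinet's theorem by residues}
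\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The values of multiple polylogarithms at roots of unity satisfy the
regularised double shuffle relations. Racinet proved that the formal
solutions of these relations, with or without the distribution relations,
form a trivial torsor over the affine line under a group of degenerate
solutions.

We give a short and self-contained proof, which deals directly with the
group and uses neither its Lie algebra nor mould theory. Every solution
defines a group-like series, with Laurent series as coefficients, whose
residue is a function of a single primitive letter. Applying the harmonic
coproduct to this residue once gives the group action. Applying it twice
identifies the orbits.
\end{abstract}

\maketitle

\section{Introduction}

The multiple polylogarithms
\[
 L_{n_1,\ldots,n_r}(z_1,\ldots,z_r)=\sum_{k_1>\cdots>k_r>0}
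 \frac{z_1^{k_1}\cdots z_r^{k_r}}{k_1^{n_1}\cdots k_r^{n_r}}
\]
specialise at $z_1=\cdots=z_r=1$ to the multiple zeta values
$\zeta(n_1,\ldots,n_r)$. Their values at the $N$-th roots of unity, studied
by Goncharov \cite{Go}, can also be written as iterated integrals on the
complement of $0$, $\infty$ and these roots in the projective line.

\subsection{Shuffle relations, an example}
Each of the two expressions gives a rule for expanding products. For
instance, the sums give $\zeta(2)^2=2\zeta(2,2)+\zeta(4)$ and the integrals
give $\zeta(2)^2=2\zeta(2,2)+4\zeta(3,1)$. Both rules extend to divergent
values, and a regularisation relation compares the two extensions
\cite{Ra,IKZ}. Together with some linear relations in weight one, they make
up the system DMR. Adding the distribution relations gives the system DMRD.

A solution in a commutative $\QQ$-algebra $\kk$ is recorded as a
non-commutative series. It has a parameter $\lambda\in\kk$, which plays the
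part of $\zeta(2)$ if $N\leq2$ and of $2\pi i$ if $N\geq3$. The sets of
solutions with parameter $\lambda$ are denoted by $\DMR_\lambda(\kk)$ and
$\DMRD_\lambda(\kk)$.

\subsection{Group-theoretic aspects}
Drinfeld \cite{Dr} showed that associators form a torsor under a
pro-unipotent group, and that rational associators exist. The main theorem
of Racinet \cite{Ra} is the corresponding statement for DMR and DMRD. The
algebraic part of his proof has three stages. He first finds the constraints
on the terms of length one of a tangent vector. He then shows, by a
computation on generators, that suitable tangent vectors act by
coderivations of the harmonic coproduct. Finally he exponentiates, and
obtains transitivity by lifting truncated solutions.

For $N=1$, Furusho \cite[Appendix~A]{Fu} gave a clearer account of the
infinitesimal computation. Enriquez and Furusho \cite{EF1,EF2} and Yaddaden
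\cite{Y1,Y2}, building on Racinet's results, described the group as the
stabiliser of a coproduct, and the torsor in terms of isomorphisms between a
Betti and a de Rham coproduct. A different route is due to \'Ecalle
\cite{Ec}. It was written out for the Lie algebra and $N=1$ by Salerno and
Schneps \cite{SS}; see also Komiyama \cite{Ko}. It transports the problem by
the special bimould $\mathit{pal}$, and relies on the symmetries of that
bimould and on the identities of flexion calculus.

\subsection{Main result}
We give a new proof of the whole of Racinet's theorem, stated below as
Theorem~\ref{main}: for all $N$, $\kk$ and $\lambda$, the sets
$\DMR_\lambda(\kk)$ and $\DMRD_\lambda(\kk)$ are non-empty principal
homogeneous spaces under the groups $\DMR_0(\kk)$ and $\DMRD_0(\kk)$. No
result about double shuffles is assumed, not even that the polylogarithms
provide a solution.

\subsection{Proof}
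Section~\ref{sec:rel} describes the relations and recalls the construction
of their complex solution, which is needed only for non-emptiness.
Section~\ref{sec:formal} contains the group law and the statement.

The main argument is in Section~\ref{sec:action}. To a solution $\Phi$ we
attach a series $T$, with coefficients in a ring of Laurent series, which is
group-like for the harmonic coproduct $\Delta_*$. The fact that the antipode
inverts $\Phi$ translates into
\[
 \Res T=s(e),
\]
where $e$ is a primitive letter and $s$ is a power series. Applying
$\Delta_*$ gives
\[
 \Res(T\otimes T)=s(e\otimes1+1\otimes e).
\]
This identity recovers the regular part of $T$ from its polar part and its
terms of length one. It follows that, if two solutions give the same terms
of length one, the automorphism which relates them carries one series $T$ to
the other, and so commutes with $\Delta_*$. Stability under products and
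under quotients come out together.

In Section~\ref{sec:trans}, a second application of $\Delta_*$ shows that
the terms of length one of $T$ depend only on $\lambda$. Thus the three
stages above are replaced by two consequences of one identity. A rational
solution, even if $N\leq2$, is then obtained as the unique complex solution
in a normal form.

Several ingredients are borrowed. The crossed product is Yaddaden's
\cite{Y1}. For $N=1$, the series $T$ is the formal version of the generating
series of the multitangent functions of \'Ecalle and Bouillot \cite{Bo}.
Their formal theory, including the formula $P=\tau(\Phi_*)$ of
Lemma~\ref{lem:P}, appears in the work of Kawamura and Maesaka \cite{KM} on
the Kashiwara--Vergne equations. The operators $\tau$ and $\theta$ below are
the counterparts of the section and the reversal of
\cite[\S\S4.2--4.3]{Ra}, and our use of $\Res(T\otimes T)$ grew out of the
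step there which differentiates the equation $D(y_{1,1})=0$. What we believe
to be new is the deduction of the group and torsor structure from the
residue identity, in \S\ref{ss:proof} and \S\ref{ss:length}.

\subsection{Terminology and notation}
Throughout, $\kk$ is a commutative $\QQ$-algebra and $\Gamma$ is a finite
commutative group of order $N$, written multiplicatively. For a commutative
ring $R$, we write $\ser{R}{Z}$ for the algebra of all formal sums of words
in the alphabet $Z$, and $(\Phi|w)$ for the coefficient of the word $w$ in
$\Phi$. Tensor products are completed, and maps defined on letters or words
are extended by continuity.

A series $\Phi$ is \emph{group-like} for a coproduct $\Delta$ if its
constant term is $1$ and $\Delta\Phi=\Phi\otimes\Phi$. Such series form a
group under multiplication. When the letters are primitive, they are the
exponentials of Lie series, and they are inverted by the antipode $S$, the
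anti-automorphism which changes the sign of each letter \cite{Re}.

\section{Description of the relations}\label{sec:rel}

\subsection{The algebras}
Let $X$ consist of letters $x_0$ and $x_\s$ ($\s\in\Gamma$) of weight $1$.
Put $A=\ser{\kk}{X}$, with the coproduct $\Delta$ for which the letters are
primitive. Let $Y$ consist of letters $y_{n,\s}$ ($n\geq1$, $\s\in\Gamma$)
of weight $n$, and put $W=\ser{\kk}{Y}$. The \emph{harmonic coproduct} is
the algebra morphism $\Delta_*:W\to W\otimes W$ given by
\[
 \Delta_*y_{n,\s}=\sum_{i+j=n}\ \sum_{\alpha\beta=\s}
 y_{i,\alpha}\otimes y_{j,\beta},
 \qquad\text{where } y_{0,\s}=\delta_{\s,1}.
\]
The letter $y_{1,1}$ is primitive. If $q$ belongs to a commutative
$\kk$-algebra $R$ and $\chi:\Gamma\to R^\times$ is a character, the
definition shows that
\begin{equation}\label{eq:char}
 1+\sum_{n\geq1,\ \s\in\Gamma}q^n\chi(\s)\,y_{n,\s}
 \quad\text{is group-like in }\ser{R}{Y}.
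\end{equation}

We place $A$ and $W$ in a single algebra. Let $t_\s$ be the automorphism of
$A$ which fixes $x_0$ and sends $x_\nu$ to $x_{\s\nu}$. Let
$V=\bigoplus_{\s}A\s$ be the crossed product, in which
$\s v\s^{-1}=t_\s(v)$ for $v\in A$. The elements of $\Gamma$ have weight
$0$. Put
\[
 x=x_0,\qquad e=x_1,\qquad B=\kk[[x]][\Gamma],\qquad y_{n,\s}=x^{n-1}\s e.
\]
The subalgebra $B$ of $V$ is commutative. Since $x_\s=\s e\s^{-1}$, we have
\begin{equation}\label{eq:words}
 x_0^{n_1-1}x_{\s_1}\cdots x_0^{n_r-1}x_{\s_r}\,x_0^n
 =y_{n_1,\s_1}\,y_{n_2,\s_1^{-1}\s_2}\cdots
  y_{n_r,\s_{r-1}^{-1}\s_r}\;x^n\s_r^{-1}.
\end{equation}
Hence every element of $V$ is uniquely a sum $\sum_w w\,b_w$ over the words
$w$ in $Y$, with $b_w\in B$, and $W$ is identified with the subalgebra
$\kk\oplus Ve$. Note that $e=y_{1,1}$.

Let $\varepsilon:B\to\kk$ be the morphism $x\mapsto0$, $\s\mapsto1$. Define
$\pi:V\to W$ by $\pi(wb)=w\,\varepsilon(b)$. This map is left $W$-linear,
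and $\pi(vb)=\pi(v)\varepsilon(b)$ for $v\in V$ and $b\in B$. Therefore
$\pi(vv')=\pi(v\,\pi(v'))$, so that $v\cdot w=\pi(vw)$ makes $W$ a left
$V$-module and $\pi$ a $V$-linear map. By \eqref{eq:words}, the restriction
of $\pi$ to $A$ is the map $\mathbf q\pi_Y$ of \cite{Ra}.

\subsection{The relations}
For $\Phi\in A$, put $\zeta_{n,\s}(\Phi)=(\Phi|x_0^{n-1}x_\s)$ and
\[
 C_\Phi(t)=\exp\Bigl(\sum_{n\geq2}\frac{(-1)^{n-1}}{n}\,
 \zeta_{n,1}(\Phi)\,t^n\Bigr),\qquad
 \Phi^\natural=C_\Phi(e)\,\Phi,\qquad \Phi_*=\pi(\Phi^\natural).
\]
We shall also use the family $c(\Phi)$ of the scalars
\begin{equation}\label{eq:c}
 c_{n,\s}(\Phi)=\zeta_{n,\s}(\Phi)+(-1)^n\zeta_{n,\s^{-1}}(\Phi)
 \qquad(n\geq1,\ \s\in\Gamma).
\end{equation}
They satisfy $c_{n,\s^{-1}}=(-1)^nc_{n,\s}$. The \emph{regularised double
shuffle relations} are:
\begin{gather}
 \Phi\text{ is group-like for }\Delta,\qquad(\Phi|x_0)=(\Phi|x_1)=0,
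 \tag{R1}\label{R1}\\
 \Phi_*\text{ is group-like for }\Delta_*.\tag{R2}\label{R2}
\end{gather}

Suppose now that an embedding $\iota:\Gamma\to\CC^*$ is given, and put
$\xi=\iota^{-1}(\exp(2\pi i/N))$. The relations of weight one and the
definition of the parameter $\lambda$ together read
\begin{equation}\tag{R3}\label{R3}
 \begin{cases}
 c_{2,1}(\Phi)=2\lambda&\text{if }N\leq2,\\[1ex]
 c_{1,\xi^j}(\Phi)=\dfrac{N-2j}{2N}\,\lambda\quad(1\leq j\leq N/2)
 &\text{if }N\geq3.
 \end{cases}
\end{equation}

For a divisor $d$ of $N$, let $\Gamma^d$ be the group of $d$-th powers. We
define two substitutions with values in the algebra $A$ of $\Gamma^d$. The
first, $p_d$, sends $x_0$ to $d\,x_0$ and $x_\s$ to $x_{\s^d}$. The second,
$i_d$, kills the $x_\s$ with $\s\in\Gamma\setminus\Gamma^d$ and fixes the
other letters. The \emph{distribution relations} are\footnote{The arXiv text
of \cite{Ra} has the exponent $N/d$ in place of $d$ in the range of
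summation. This is a misprint, as one sees by comparing the coefficients of
$x_1$.}
\begin{equation}\tag{R4}\label{R4}
 p_d(\Phi)=\exp\Bigl(\sum_{\s^d=1}\zeta_{1,\s}(\Phi)\,x_1\Bigr)\,i_d(\Phi)
 \qquad\text{for all }d\mid N.
\end{equation}

\begin{prop}\label{prop:complex}
The relations \eqref{R1}--\eqref{R4} have a solution $\IC$ over $\CC$, with
$\lambda=\zeta(2)$ if $N\leq2$ and $\lambda=2\pi i$ if $N\geq3$.
\end{prop}

This is classical \cite{Go,Ra,IKZ}; we prove it in the rest of this section
for completeness. We compute modulo the terms of weight greater than an
arbitrary fixed bound. Then $V$ has finite dimension, $x$ and $e$ are
nilpotent, and $t^{\pm e}$ is a polynomial in $\log t$.

\subsection{Iterated integrals}
As in \cite{Dr}, consider on $0<z<1$ the equation
\[
 F'(z)=\Bigl(\frac xz+\sum_{\s\in\Gamma}
 \frac{\iota(\s)\,x_\s}{1-\iota(\s)z}\Bigr)F(z).
\]
Its singularities at $0$ and $1$ are regular, with nilpotent residues. By
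the method of Frobenius it has a unique solution
$F(z)=\bigl(\sum_{n\geq0}h_nz^n\bigr)z^x$ with $h_0=1$, the series
converging for $|z|<1$. The coefficients are determined by
\begin{equation}\label{eq:frob}
 (n-x)h_n+h_nx=\sum_{0\leq j<n}\ \sum_{\s\in\Gamma}
 \iota(\s)^{n-j}\,\s e\s^{-1}h_j .
\end{equation}
There is likewise a solution $(1+O(1-z))(1-z)^{-e}$ near $1$, and $F$
differs from it by a constant factor on the right. So we can put
\[
 \IC=\lim_{z\to1^-}(1-z)^eF(z).
\]

Uniqueness of the normalised solution gives $\Delta F=F\otimes F$. It also
gives $p_dF(z)=i_dF(z^d)$, because
$\prod_{\s^d=\nu}(1-\iota(\s)z)=1-\iota(\nu)z^d$ for $\nu\in\Gamma^d$. Hence
$\IC$ is group-like and $p_d\IC=d^{-e}\,i_d\IC$.

The part of weight one of $F$ is
$x\log z-\sum_\s x_\s\log(1-\iota(\s)z)$. Thus $(\IC|x_0)=(\IC|x_1)=0$, and
$\zeta_{1,\s}(\IC)=-\log(1-\iota(\s))$ for $\s\neq1$. It follows that
\[
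 \sum_{\s^d=1}\zeta_{1,\s}(\IC)=-\log d,\qquad
 c_{1,\xi^j}(\IC)=\pi i\,\frac{N-2j}{N}\quad(0<j<N).
\]
This proves \eqref{R1} and \eqref{R4}, and also \eqref{R3} for $N\geq3$.

\subsection{Iterated sums}
We use the ordered products of \cite[\S2.3]{Ra}; compare also \cite{Ma}. For
$n\geq1$, put $E_n=\sum_\s\iota(\s)^n\s\in B$ and
\[
 Y_n=1+(n-x)^{-1}E_ne=1+\sum_{j\geq1,\ \s}n^{-j}\iota(\s)^n\,y_{j,\s},
 \qquad L_n=Y_n\cdots Y_1,\qquad L_0=1.
\]
These series are group-like for $\Delta_*$ by \eqref{eq:char}. Let
$m_n=\pi(h_n)$, so that $m_0=1$. We claim that, for $n\geq1$,
\[
 m_n=(n-x)^{-1}E_neL_{n-1}=L_n-L_{n-1}.
\]
Suppose this is known below $n$. Since $\s^{-1}E_j=\iota(\s)^jE_j$ and
$\s^{-1}\cdot1=1$, we have $\s^{-1}\cdot m_j=\iota(\s)^jm_j$ for
$0\leq j<n$. Applying $\pi$ to \eqref{eq:frob} then gives
$(n-x)\cdot m_n=E_ne\sum_{j<n}m_j=E_neL_{n-1}$, which proves the claim.
Therefore
\begin{equation}\label{eq:piF}
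 \pi F(z)=(1-z)\sum_{n\geq0}L_nz^n .
\end{equation}

\subsection{Regularisation}
Since $E_{n+1}+\cdots+E_{n+N}=N$, we have
\[
 Y_{n+N}\cdots Y_{n+1}=1+Ne/n+O(n^{-2})=(1+N/n)^e+O(n^{-2}).
\]
So $K_n=n^{-e}L_n$ satisfies $K_{n+N}=(1+O(n^{-3/2}))K_n$, and clearly
$K_{n+1}=(1+o(1))K_n$. Hence $K_n=K+O(n^{-1/2})$ for some $K$, which is
group-like for $\Delta_*$.

Let $\Pi(t)=\exp\bigl(-\gamma t+\sum_{n\geq2}\zeta(n)(-t)^n/n\bigr)$ be the
value of Euler's gamma function at $1+t$. By Stirling's formula,
$\binom{n+t}{n}\Pi(t)=n^t(1+O(1/n))$ uniformly for complex $t$ near $0$.
Thus
\[
 L_n=\binom{n+e}{n}\Pi(e)K+O(n^{-1/3}).
\]
Substituting in \eqref{eq:piF} gives
$\pi F(z)=(1-z)^{-e}\Pi(e)K+O((1-z)^{1/3})$, and so $\pi(\IC)=\Pi(e)K$. For
$j\geq2$ we deduce that
$\zeta_{j,1}(\IC)=(K|y_{j,1})=\lim_n(L_n|y_{j,1})=\zeta(j)$. This proves
\eqref{R3} for $N\leq2$. It also shows that $\IC_*=\exp(-\gamma e)K$, which
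is group-like. Proposition~\ref{prop:complex} is proved.\qed

\section{Formal study of the relations}\label{sec:formal}

\begin{defi}
Let $\GC(\kk)$ be the set of $\Phi\in\ser{\kk}{X}$ satisfying \eqref{R1},
and $\DS(\kk)$ the set of those satisfying \eqref{R1} and \eqref{R2}. Given
$\iota$ and $\lambda\in\kk$, let $\DMR_\lambda(\kk)$ be the set of solutions
of \eqref{R1}--\eqref{R3}, and $\DMRD_\lambda(\kk)$ the set of solutions of
\eqref{R1}--\eqref{R4}.
\end{defi}

These relations are polynomial equations over $\QQ$ in $\lambda$ and the
coefficients of $\Phi$. The series $1$ belongs to $\DMRD_0(\kk)$.

\subsection{The group $\MT$}
Let $\MT(\kk)$ be the set of elements of $A$ with constant term $1$. For
$G\in\MT(\kk)$ and $H\in A$, put $G\pmt H=G\,\kappa_G(H)$, where $\kappa_G$
is the substitution\footnote{This is the usual convention, and the one used
in the computations of \cite[\S4]{Ra}. In \S3.1 of the arXiv text the
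conjugation is printed in the opposite direction.}
\[
 x_0\mapsto x_0,\qquad x_\s\mapsto t_\s(G)^{-1}x_\s\,t_\s(G).
\]
One checks on the letters that $\kappa_G$ commutes with the $t_\s$, and then
that $\kappa_G\kappa_H=\kappa_{G\pmt H}$. So $\pmt$ is associative on
$\MT(\kk)$, with unit $1$. The linear map $H\mapsto G\pmt H$ changes a word
only by terms of higher weight, and is therefore bijective. Hence $\MT$ is a
group scheme.

\begin{lemma}\label{lem:group}
The set $\GC(\kk)$ is a subgroup of $\MT(\kk)$. The maps
$\zeta_{n,\s}:\GC(\kk)\to(\kk,+)$ and
$\Phi\mapsto\Phi^\natural\in\MT(\kk)$ are homomorphisms. If $\Gamma$ is
cyclic, \eqref{R4} defines a subgroup of $\GC(\kk)$.
\end{lemma}

\begin{proof}
If $G$ is group-like, $\kappa_G$ sends the letters to primitive elements, so
$H\mapsto G\pmt H$ is a coalgebra automorphism. Terms of weight one add
under $\pmt$. This proves the first assertion.

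Let $I$ be the closed ideal generated by the $x_\s$, $\s\in\Gamma$. Elements
$G,H$ of $\GC(\kk)$ are exponentials of Lie series without term in $x_0$, so
they lie in $1+I$. Hence $G\pmt H\equiv G+H-1$ modulo $I^2$, and the
$\zeta_{n,\s}$ are additive. In particular $C_{G\pmt H}=C_GC_H$. For
$f,g\in1+t\kk[[t]]$ and any $G,H\in\MT(\kk)$, we have
$\kappa_{f(e)G}=\kappa_G$ and $G\kappa_G(e)=eG$, so that
\begin{equation}\label{eq:central}
 (f(e)G)\pmt(g(e)H)=f(e)g(e)\,(G\pmt H).
\end{equation}
Thus $\Phi\mapsto\Phi^\natural$ is a homomorphism.

Finally, $p_dt_\s=t_{\s^d}p_d$ for all $\s$, and $i_dt_\s=t_\s i_d$ for
$\s\in\Gamma^d$. It follows, by evaluation on the letters, that
$p_d\kappa_G=\kappa_{p_dG}\,p_d$ and $i_d\kappa_G=\kappa_{i_dG}\,i_d$. So
$p_d$ and $i_d$ respect $\pmt$. By \eqref{eq:central}, both sides of
\eqref{R4} are then homomorphisms in $\Phi\in\GC(\kk)$, and they agree on a
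subgroup.
\end{proof}

Extend $\kappa_G$ to $V$ by letting it fix $\Gamma$, and put
$a_G(v)=G\kappa_G(v)G^{-1}$. These automorphisms of $V$ satisfy
\[
 a_G(e)=e,\qquad a_G(b)=GbG^{-1}\quad(b\in B),\qquad a_{G\pmt H}=a_Ga_H .
\]
They preserve $W=\kk\oplus Ve$, and change a homogeneous element only by
terms of higher weight. Since $G\pmt H=a_G(H)G$ and $a_G(wb)G=a_G(w)Gb$, we
have $\pi(G\pmt H)=a_G(\pi H)\,\pi(G)$. With Lemma~\ref{lem:group} this
gives
\begin{equation}\label{eq:cocycle}
 (G\pmt\Phi)_*=a_{G^\natural}(\Phi_*)\,G_*
 \qquad\text{for }G,\Phi\in\GC(\kk).
\end{equation}

\subsection{Detailed statement}

\begin{theo}[Racinet]\label{main}
Let $\iota$ be an embedding of the finite commutative group $\Gamma$ in
$\CC^*$.
\begin{enumerate}
\item[(i)] $\DMR_0$ and $\DMRD_0$ are closed subgroup schemes of $\MT$.
\item[(ii)] For every commutative $\QQ$-algebra $\kk$ and every
$\lambda\in\kk$, left multiplication for $\pmt$ defines free and transitive
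actions of $\DMR_0(\kk)$ on $\DMR_\lambda(\kk)$ and of $\DMRD_0(\kk)$ on
$\DMRD_\lambda(\kk)$.
\item[(iii)] None of the sets $\DMR_\lambda(\kk)$ and $\DMRD_\lambda(\kk)$
is empty.
\end{enumerate}
\end{theo}

\section{The action}\label{sec:action}

In this section $\Gamma$ is any finite commutative group. We prove the
following statement, which is the main step towards the theorem.

\begin{prop}\label{prop:action}
Let $\Phi\in\DS(\kk)$, and let $G\in\GC(\kk)$ satisfy $c(G)=0$. Then
$G\in\DS(\kk)$ if and only if $G\pmt\Phi\in\DS(\kk)$.
\end{prop}

\subsection{Residues}
Let $\OC=\kk[[u]][\Gamma]$ be a second copy of $B$, to be used as a ring of
central scalars. We write $b\mapsto\hat b$ for the isomorphism $B\to\OC$,
with $\hat x=u$ and $\hat\s=[\s]$. Put $R=\OC[u^{-1}]$, and let
$\Res:R\to\kk$ be the coefficient of $u^{-1}[1]$. An element $r$ of $R$ is
determined by the scalars $\Res(fr)$, $f\in R$.

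We apply $\Res$ to series coefficient by coefficient. The maps $\Delta_*$
and $a_G$ do not lower the weight, so each coefficient of an image is a
finite $\kk$-linear combination of coefficients of the argument. They
therefore extend $R$-linearly to $\ser{R}{Y}$, and commute with $\Res$.

By \eqref{eq:char}, the series
\[
 \YC=1+\sum_{n\geq1,\ \s}u^{-n}[\s]^{-1}y_{n,\s}
\]
is group-like. Since $y_{n,\s}=x^{n-1}\s e$, it satisfies
$\Res(\hat b\,\YC)=be$ for all $b\in B$.

Define $\ell:V\to\ser{\OC}{Y}$ by $\ell(wb)=\hat b\,w$. Extend the antipode
$S$ to an anti-automorphism of $V$ by $S(\s)=\s^{-1}$. Let $\theta$ be the
anti-automorphism of the $\kk$-algebra $\ser{R}{Y}$ given by
\[
 u\mapsto-u,\qquad[\s]\mapsto[\s]^{-1},\qquad
 y_{n,\s}\mapsto(-1)^ny_{n,\s^{-1}}.
\]
It is compatible with $\Delta_*$, as one sees on the letters, so it
preserves group-like series.

\begin{lemma}\label{lem:res}
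For $v_1,v_2\in V$ and $b\in B$, we have
\[
 \Res\bigl(\hat b\;\ell(v_1)\,\YC\,\theta(\ell(v_2))\bigr)
 =v_1\,b\,S(v_2)\,e .
\]
\end{lemma}

\begin{proof}
We may assume that $v_i=w_ib_i$, with $w_i$ a word in $Y$ and $b_i\in B$.
The left side is then $w_1\,b_1bS(b_2)\,e\,\theta(w_2)$, and the right side
is $w_1\,b_1bS(b_2)\,S(w_2)\,e$. The equality $e\,\theta(w)=S(w)\,e$ holds
for each letter $w=x^{n-1}\s e$, and hence for every word.
\end{proof}

\subsection{Translation}
Let $\tau:V\to\OC\otimes V$ be the algebra morphism given by
\[
 x\mapsto x-u,\qquad x_\s\mapsto x_\s,\qquad \s\mapsto[\s]^{-1}\s .
\]
It is homogeneous if $u$ has weight $1$, so it is defined on infinite sums.
It maps $W$ into $\ser{\OC}{Y}$, since
\begin{equation}\label{eq:tau}
 \tau(y_{m,\s})=[\s]^{-1}\sum_{n=1}^m\binom{m-1}{n-1}(-u)^{m-n}\,y_{n,\s}.
\end{equation}

\begin{lemma}\label{lem:P}
For $\Phi\in\DS(\kk)$, the series $P=\ell(\Phi^\natural)$ equals
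$\tau(\Phi_*)$ and is group-like.
\end{lemma}

\begin{proof}
Extend $\ell$ by $\OC$-linearity. We have $\ell\tau(b)=\varepsilon(b)$ for
$b\in B$, so $\ell\tau(wb)=\tau(w)\varepsilon(b)$; that is,
$\ell\tau=\tau\pi$. Subtracting a central element from $x_0$ changes no Lie
bracket, and $\log\Phi$ has no term in $x_0$. Hence $\tau$ fixes $\Phi$ and
$\Phi^\natural$, and $P=\ell\tau(\Phi^\natural)=\tau(\Phi_*)$.

It remains to see that $\tau$ commutes with $\Delta_*$. Consider the power
series in $z^{-1}$
\[
 y_\s(z)=\sum_{n\geq0}y_{n,\s}z^{-n}=\delta_{\s,1}+(z-x)^{-1}\s e .
\]
We have
$\Delta_*y_\s(z)=\sum_{\alpha\beta=\s}y_\alpha(z)\otimes y_\beta(z)$ and
$\tau y_\s(z)=[\s]^{-1}y_\s(z+u)$. So $\Delta_*\tau$ and
$(\tau\otimes\tau)\Delta_*$ agree on $y_\s(z)$, and hence on all the
letters.
\end{proof}

\subsection{The series $T$}
Let $\Phi\in\DS(\kk)$, and write $c_{m,\s}=c_{m,\s}(\Phi)$. Put
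\[
 T=P\,\YC\,\theta(P),\qquad T_{n,\s}=(T|y_{n,\s}),\qquad
 s(t)=t\,C_\Phi(t)\,C_\Phi(-t)
 =t\exp\Bigl(-\sum_{m\geq2}\frac{c_{m,1}}{m}\,t^m\Bigr).
\]
The series $T$ is a product of three group-like series, so it is group-like.

\begin{prop}\label{prop:T}
For $b\in B$, $n\geq1$ and $\s\in\Gamma$, we have
\begin{gather}
 \Res(\hat b\,T)=a_{\Phi^\natural}\bigl(b\,s(e)\bigr),\label{eq:polar}\\
 \Res(T\otimes T)=s(e\otimes1+1\otimes e),\label{eq:bilinear}\\
 T_{n,\s}=[\s]^{-1}u^{-n}\Bigl(1+\sum_{m\geq n}(-1)^{m-n}
 \binom{m-1}{n-1}c_{m,\s}\,u^m\Bigr).\label{eq:mono}
\end{gather}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:res},
\[
 \Res(\hat b\,T)=\Phi^\natural\,b\,S(\Phi^\natural)\,e
 =a_{\Phi^\natural}(b)\,\Phi^\natural S(\Phi^\natural)\,e .
\]
As $\Phi S(\Phi)=1$, we have
$\Phi^\natural S(\Phi^\natural)\,e=C_\Phi(e)C_\Phi(-e)\,e=s(e)$, which is
fixed by $a_{\Phi^\natural}$. This proves \eqref{eq:polar}. For $b=1$ we get
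$\Res T=s(e)$, and applying $\Delta_*$ gives \eqref{eq:bilinear}.

The coefficient of a letter in $T$ is the sum of its coefficients in the
three factors. Since $(\Phi_*|y_{m,\s})=\zeta_{m,\s}(\Phi)$,
Lemma~\ref{lem:P} and \eqref{eq:tau} give
\[
 (P|y_{n,\s})=[\s]^{-1}\sum_{m\geq n}\binom{m-1}{n-1}(-u)^{m-n}\,
 \zeta_{m,\s}(\Phi).
\]
The coefficient
$(\theta P|y_{n,\s})=(-1)^n\,\theta\bigl((P|y_{n,\s^{-1}})\bigr)$ is the same
sum with $(-1)^m\zeta_{m,\s^{-1}}$ in place of $\zeta_{m,\s}$. Adding these
to $(\YC|y_{n,\s})=[\s]^{-1}u^{-n}$ gives \eqref{eq:mono}.
\end{proof}

Take the coefficient of $y_{n,\s}$ in the second factor of
\eqref{eq:bilinear}. Writing $s'$ for the derivative of $s$, we obtain
\begin{equation}\label{eq:regular}
 \Res(T_{n,\s}\,T)=
 \begin{cases}s'(e)&\text{if }(n,\s)=(1,1),\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Proof of Proposition~\ref{prop:action}}\label{ss:proof}

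\begin{lemma}\label{lem:key}
Let $G\in\GC(\kk)$ satisfy $c(G)=0$, and suppose that $G\pmt\Phi_1=\Phi_2$
for some $\Phi_1,\Phi_2\in\DS(\kk)$. Then the automorphism
$g=a_{G^\natural}$ of $W$ satisfies $\Delta_*g=(g\otimes g)\Delta_*$.
\end{lemma}

\begin{proof}
Let $T^{(1)}$ and $T^{(2)}$ be the series attached to $\Phi_1$ and $\Phi_2$.
By Lemma~\ref{lem:group}, $c(\Phi_1)=c(\Phi_2)$. So the two solutions have
the same series $s$ and, by \eqref{eq:mono}, the same $T_{n,\s}$. Moreover
$g\,a_{\Phi_1^\natural}=a_{\Phi_2^\natural}$ and $g(e)=e$. The equality
\[
 \Res\bigl(f\,g(T^{(1)})\bigr)=\Res\bigl(f\,T^{(2)}\bigr)
\]
therefore holds for $f\in\OC$ by \eqref{eq:polar}, and for $f=T_{n,\s}$ by
\eqref{eq:regular}. These elements span $R$ over $\kk$, because
$T_{n,\s}\in[\s]^{-1}u^{-n}+\OC$. Hence $g(T^{(1)})=T^{(2)}$.

Both series are group-like, so the algebra morphisms $\Delta_*g$ and
$(g\otimes g)\Delta_*$ agree on $T^{(1)}$. They then agree on each
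$\Res(\hat b\,T^{(1)})$. For $b=x^{n-1}\s$, \eqref{eq:polar} shows that this
element is $y_{n,\s}$ plus terms of higher weight. Such elements generate a
dense subalgebra of $W$.
\end{proof}

Now let $G$ and $\Phi$ be as in Proposition~\ref{prop:action}. If
$G\in\DS(\kk)$, the lemma applies to the pair $(1,G)$. If
$G\pmt\Phi\in\DS(\kk)$, it applies to the pair $(\Phi,G\pmt\Phi)$. In either
case $a_{G^\natural}(\Phi_*)$ is group-like. So two of the three series in
\eqref{eq:cocycle} are group-like, and the third is too.\qed

\section{Transitivity}\label{sec:trans}

\subsection{Terms of length one}\label{ss:length}
The next statement is a formal version of Euler's theorem that $\zeta(2)$
determines all the $\zeta(2n)$. Its proof imitates the classical device of
taking the residue of a product of three cotangents.

\begin{prop}\label{prop:euler}
Let $\Phi_1,\Phi_2\in\DS(\kk)$ have the same $c_{1,\s}$ for all $\s$. If
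$N\leq2$, suppose that they also have the same $c_{2,1}$. Then
$c(\Phi_1)=c(\Phi_2)$.
\end{prop}

\begin{proof}
For any element of $\DS(\kk)$, applying $\Delta_*\otimes\mathrm{id}$ to
\eqref{eq:bilinear} shows that $\Res(T\otimes T\otimes T)$ involves only the
letter $y_{1,1}$. Hence
\[
 \Res\bigl(T_{1,\alpha}\,T_{1,\beta}\,T_{m-1,(\alpha\beta)^{-1}}\bigr)=0
 \qquad\text{for }m\geq2,\ (m,\alpha,\beta)\neq(2,1,1).
\]
This residue is the coefficient of $u^m$ in the product of the three
parentheses given by \eqref{eq:mono}. Since
$c_{m,(\alpha\beta)^{-1}}=(-1)^mc_{m,\alpha\beta}$, it equals
\[
 (-1)^{m-1}\bigl(c_{m,\alpha}+c_{m,\beta}+(m-1)\,c_{m,\alpha\beta}\bigr)
\]
plus a universal polynomial in the $c_{j,\s}$ with $j<m$.

Let $m\geq2$, and suppose that $\Phi_1$ and $\Phi_2$ have the same
$c_{j,\s}$ for $j<m$. The differences
$\eta_\s=c_{m,\s}(\Phi_2)-c_{m,\s}(\Phi_1)$ then satisfy
\[
 \eta_\alpha+\eta_\beta+(m-1)\,\eta_{\alpha\beta}=0
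 \qquad\text{for }(m,\alpha,\beta)\neq(2,1,1).
\]
Taking $\beta=1$ gives $\eta_\alpha=-\eta_1/m$ for $\alpha\neq1$, so it is
enough to show that $\eta_1=0$. If $m\geq3$, take $\alpha=\beta=1$. If $m=2$
and $N\leq2$, this is the hypothesis. If $m=2$ and $N\geq3$, take
$\alpha\neq1$ and $\beta\notin\{1,\alpha^{-1}\}$; the equation becomes
$-\frac32\eta_1=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Assertions (i) and (ii)}
If $N\geq3$, \eqref{R3} prescribes all the $c_{1,\s}$, because
$c_{1,\s^{-1}}=-c_{1,\s}$. If $N\leq2$, these vanish and \eqref{R3}
prescribes $c_{2,1}$. By Proposition~\ref{prop:euler}, $c$ is constant on
each $\DMR_\lambda(\kk)$. It is zero on $\DMR_0(\kk)$, which contains $1$.
Recall that $c$ is additive for $\pmt$.

Let $G\in\DMR_0(\kk)$ and $\Phi\in\DMR_\lambda(\kk)$. Then $G\pmt\Phi$ lies
in $\DS(\kk)$ by Proposition~\ref{prop:action}, and $c(G\pmt\Phi)=c(\Phi)$.
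So $G\pmt\Phi\in\DMR_\lambda(\kk)$.

Conversely, let $\Phi_1,\Phi_2\in\DMR_\lambda(\kk)$, and let $G$ be the
unique element of the group $\GC(\kk)$ with $G\pmt\Phi_1=\Phi_2$. Then
$c(G)=0$, so $G\in\DMR_0(\kk)$ by Proposition~\ref{prop:action}.

For $\lambda=0$, these two facts say that the closed subscheme $\DMR_0$ of
$\MT$ is a subgroup. For general $\lambda$, they say that it acts freely and
transitively. The assertions for $\DMRD$ follow by intersecting with the
subgroup defined by \eqref{R4} (Lemma~\ref{lem:group}).

\subsubsection{Assertion (iii)}
As in \cite{Dr,Ra}, we descend from the complex solution; we do it by the
standard normal form for a free unipotent action. Write $\Phi^{(n)}$ for the
component of weight $n$ of $\Phi$, and put
$\rho_\mu\Phi=\sum_n\mu^n\Phi^{(n)}$. Let $r=2$ if $N\leq2$, and $r=1$
otherwise. The relations \eqref{R1}, \eqref{R2} and \eqref{R4} are
homogeneous, so $\rho_\mu$ maps $\DMRD_\lambda(\kk)$ into
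$\DMRD_{\mu^r\lambda}(\kk)$. By Proposition~\ref{prop:complex}, the set
$Z=\DMRD_1(\CC)$ is not empty.

For $n\geq1$, consider the $G\in\DMRD_0(\CC)$ such that $G-1$ has no term of
weight less than $n$. Let $U_n$ be the set of their components $G^{(n)}$.
For such a $G$ and any $\Phi\in\MT(\CC)$,
\begin{equation}\label{eq:lead}
 G\pmt\Phi=\Phi+G^{(n)}+(\text{terms of weight}>n).
\end{equation}
So $U_n$ is closed under addition. It is closed under multiplication by
every $\mu^n$, thanks to $\rho_\mu$, and is thus a complex vector space.
Choose a set $M_n$ of words of weight $n$ whose coefficients form a system
of coordinates on $U_n$. Call $\Phi\in Z$ \emph{normal} if $(\Phi|w)=0$ for
all $n$ and all $w\in M_n$.

There is exactly one normal element. To find one, start from any element of
$Z$, and use \eqref{eq:lead} to cancel the coefficients of the words of
$M_1,M_2,\ldots$ in turn. Each coefficient is eventually constant, so the
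limit lies in $Z$. If there were two, they would differ by some $G\neq1$ in
$\DMRD_0(\CC)$, by (ii). The first non-zero component of $G-1$ would then
be, by \eqref{eq:lead}, an element of some $U_n$ with all its coordinates
zero, which is impossible.

Let $\Phi$ be the normal element. Field automorphisms of $\CC$, acting on
coefficients, preserve $Z$ and normality. They therefore fix $\Phi$, and
since their fixed field is $\QQ$, we have $\Phi\in\DMRD_1(\QQ)$. If $r=2$,
the same argument applies to $\rho_{-1}$, so $\Phi^{(n)}=0$ for odd $n$. For
$\lambda\in\kk$, put
\[
 \Phi_\lambda=\sum_{n\geq0}\lambda^n\,\Phi^{(rn)}.
\]
Over the ring $\kk[\mu]/(\mu^r-\lambda)$, which contains $\kk$, this series
equals $\rho_\mu\Phi$. Hence
$\Phi_\lambda\in\DMRD_\lambda(\kk)\subset\DMR_\lambda(\kk)$.\qed

\subsection{Consequences}

\subsubsection{Triviality and the Lie algebra}
The map $(\lambda,G)\mapsto G\pmt\Phi_\lambda$ trivialises both torsors over
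the affine line. Propositions~\ref{prop:action} and~\ref{prop:euler} make no
use of $\iota$. For every finite commutative $\Gamma$, they show that the
equations $c_{1,\s}=0$, together with $c_{2,1}=0$ if $N\leq2$, cut out of
$\DS$ a subgroup scheme of $\MT$. Its tangent space at $1$ is Racinet's
$\mathfrak{dmr}_0$, which is therefore closed under the Ihara bracket.

\subsubsection{Reduction to length one}
For every $\Phi\in\DS(\kk)$, we have
\[
 T=s'(e)+\sum_{n\geq1,\ \s}T_{n,\s}\;
 a_{\Phi^\natural}\bigl(x^{n-1}\s\,s(e)\bigr).
\]
Indeed, $s'$ is even, so \eqref{eq:regular} gives
$\Res(T_{n,\s}T_{m,\nu})=0$ for all indices. By \eqref{eq:polar} and
\eqref{eq:regular}, the two sides then have the same residues against $\OC$
and against the $T_{m,\nu}$. For $N=1$ this is the formal counterpart of
Bouillot's reduction of multitangent functions to monotangent functions
\cite{Bo}; compare \cite{KM}.

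\end{document}
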